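\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{ass}{Assumption}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{exam}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tD}{\mathtt D}
\newcommand{\tM}{\mathtt M}
\newcommand{\tg}{\mathtt g}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\und}[1]{\underline{#1}}
\newcommand{\eps}{\varepsilon}

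\title[Resonant normal form by majorants]{Resonant normal form for infinite dimensional vector fields: a short proof by majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Massetti, Procesi and Stolovitch on analytic invariant sets of holomorphic vector fields on sequence spaces. The KAM iteration is replaced by one formal conjugacy equation. Its solution converges by Siegel's method, once the small divisors are counted with respect to a suitable additive weight.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper gives a direct proof of the main theorem of \cite{MPS}, which linearizes a holomorphic vector field in infinitely many variables along an analytic set through a fixed point. Let $x=(x_k)_{k\in I}$ be the variables, write $\partial_k=\partial/\partial x_k$, and consider
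\[
W=\tD(\lambda)+\text{nonlinear terms},\qquad \tD(\lambda)=\sum_{k\in I}\lambda_kx_k\partial_k .
\]
A monomial $x^q\partial_k$ is eliminated from $W$ by dividing by $\lambda\cdot q-\lambda_k$. When some of these divisors vanish, $W$ is in general not linearizable. One can still try to linearize it on the zero set $\Sigma$ of the ideal $\cJ$ generated by the nonconstant monomial first integrals of $\tD(\lambda)$.

\medskip
\textit{The case $|I|<\infty$.} The majorant method for small divisors is due to Siegel \cite{Si}, and the counting lemma on which it now usually rests is due to Bruno \cite{Br}. P\"oschel \cite{Po} used them to linearize maps on submanifolds. The finite dimensional result closest to ours is that of Stolovitch \cite{St}, who linearized vector fields on $\Sigma$ by majorants when all resonances are diagonal. Reppekus \cite{Re} eliminated infinite families of monomials from resonant maps by the same method. For the language of trees see \cite{El,FMS}, and for other invariant varieties see \cite{MP}.

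\medskip
\textit{The case $|I|=\infty$.} Linearization results in infinite dimension include \cite{Ni,PS}. The theorem of \cite{MPS} says the following.

\medskip\noindent
\textit{Let $W=\tD(\lambda)+Z+X$, where $Z$ is diagonal and resonant and $X$ vanishes to high enough order. If $\lambda$ is Diophantine modulo its resonances, then $W$ is analytically conjugate to $\tD(\lambda)+Z$ modulo $\cJ^2$, at the cost of an arbitrarily small increase of the Gevrey parameter of the phase space.}
\medskip

The proof in \cite{MPS} is a Newton scheme. It uses estimates on Lie brackets and flows, the inversion of a homological operator through a nilpotency lemma, a KAM step and an iterative lemma. None of these is needed here. The apparent obstacle to Siegel's method is that there are infinitely many divisors of each degree, and the degree alone does not bound them from below. We proceed as follows.
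\begin{itemize}
\item We replace the degree by the weight $\mu(x^q\partial_k)=\sum_iq_i\sqrt{\jap i}-\sqrt{\jap k}$. It is additive under substitution and positive on nonlinear monomials, and nonzero divisors are at least $\exp(-C\mu^{3/4})$.
\item We count small divisors with respect to $\mu$. The dimension does not enter the count. Resonances, diagonal or not, cannot persist along a long chain, since they would produce a factor in $\cJ^2$.
\item We solve the conjugacy equation modulo $\cJ^2$ formally. Its only term containing a derivative of the unknown depends on the unknown only modulo $\cJ$. So one convergence criterion, used first modulo $\cJ$ and then modulo $\cJ^2$, proves the theorem.
\end{itemize}

The theorem and its setting belong to \cite{MPS}, and the general scheme is that of Siegel and Bruno. The square root weight and the form of the Diophantine condition come from Bourgain \cite{Bo}, and Lemma \ref{weight} is a variant of an inequality of his. Lemma \ref{divisor} condenses the small divisor analysis in the appendix of \cite{MPS}. Such weights have been combined with tree expansions for the nonlinear Schr\"odinger equation in \cite{CGP}. We use no result from these works: all the estimates are proved below.

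\section{Vector fields, first integrals and resonances}

\subsection{Functional setting}

Let $I=\Z\times\{\pm1\}$. For $k=(j,\sigma)$ set $\jap k=\max(|j|,1)$ and $\fm_k=\sigma j$. For $s\ge0$ let $\tg_s$ be the Hilbert space of sequences $x\in\C^I$ with
\[
|x|_s^2:=\sum_{k\in I}\jap k^2e^{2s\sqrt{\jap k}}|x_k|^2<\infty,
\]
and let $B_r(\tg_s)$ be its open ball of radius $r$. We write $\N^I_\fin$ for the finitely supported multi-indices, ordered componentwise, $e_k$ for the unit vectors, and $|q|=\sum_iq_i$.

A \emph{monomial} is a vector field $m=x^q\partial_k$ that preserves momentum, that is, $\fm\cdot q=\fm_k$. Its \emph{degree} and \emph{weight} are
\[
\deg m=|q|-1,\qquad \mu(m)=\sum_iq_i\sqrt{\jap i}-\sqrt{\jap k}.
\]
A \emph{formal field} is a series $V=\sum_mV_m\,m$ of monomials. It has \emph{order at least} $d$ if only degrees $\ge d$ occur. We put $\und V=\sum_m|V_m|\,m$, and we write $V\prec H$ if $|V_m|\le|H_m|$ for all $m$.

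\begin{defn}
The space $\cV^{\ge d}_{s,r}$ consists of the formal fields of order at least $d$ with
\[
\|V\|_{s,r}:=\frac1r\sup_{x\in B_r(\tg_s)}|\und V(x)|_s<\infty .
\]
We set $\cA_s=\bigcup_{r>0}\cV^{\ge1}_{s,r}$.
\end{defn}

Such a field is a holomorphic map $B_r(\tg_s)\to\tg_s$. It suffices to take the supremum over $x$ with nonnegative entries. The norm is monotone with respect to $\prec$, and
\begin{equation}\label{shrink}
\|V\|_{s,\rho}\le\frac\rho r\,\|V\|_{s,r}\qquad\text{for }V\in\cV^{\ge1}_{s,r},\quad 0<\rho\le r .
\end{equation}
The next two lemmas are proved in Appendix \ref{appweight}.

\begin{lemma}[Positivity of the weight]\label{weight}
If $\deg m\ge1$, then $\mu(m)\ge\frac12\deg m$.
\end{lemma}

\begin{lemma}[Change of space]\label{scale}
Let $H\in\cA_s$, $K\ge1$ and $\delta\ge0$. If $|V_m|\le K^{\deg m}e^{\delta\mu(m)}|H_m|$ for all $m$, then $\|V\|_{s+\delta,r/K}\le\|H\|_{s,r}$. In particular $\cA_s\subset\cA_{s+\delta}$.
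\end{lemma}

\subsection{Substitution and majorants}

\begin{defn}\label{fit}
Monomials $m_i=x^{q^i}\partial_{k_i}$, $i=1,\dots,l$ (with $l\ge0$), \emph{fit in} $m=x^q\partial_k$ if
\[
\sum_iq^i\le q,\qquad \sum_i\deg m_i<\deg m .
\]
Their \emph{quotient} is then the monomial $m_0=x^{\,q-\sum_i(q^i-e_{k_i})}\partial_k$.
\end{defn}

Degree and weight are linear in $q-e_k$, so they are additive. In particular $\deg m_0\ge1$, and by Lemma \ref{weight}
\begin{equation}\label{additive}
\mu(m)-\sum_{i=1}^l\mu(m_i)=\mu(m_0)>0 .
\end{equation}

Let $F$ and $u$ be formal fields of order at least $1$. A term of $F(x+u)$ arises from a monomial $m_0$ of $F$ by replacing some factors $x_{k_i}$ with $x^{q^i}$, where $m_i=x^{q^i}\partial_{k_i}$ is a monomial of $u$. Therefore
\begin{equation}\label{subst}
\big(F(x+u)\big)_m=\sum c\,F_{m_0}\,u_{m_1}\cdots u_{m_l}.
\end{equation}
Here the sum runs over families $m_1,\dots,m_l$ that fit in $m$, $m_0$ is their quotient, and the combinatorial factors $c\ge0$ do not depend on $F$ or $u$. The sum is finite, because $q^i\le q$ and momentum leaves two choices for $k_i$ once $q^i$ is given. It involves $u$ only in degrees less than $\deg m$. The terms with $l=1$ make up the derivative $\dd F\cdot u$. Hence
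\begin{equation}\label{maj}
F(x+u)\prec\und F(x+\und u),\qquad \dd F\cdot u\prec\und F(x+\und u).
\end{equation}

\begin{lemma}[Majorants]\label{majorants}
Let $H\in\cA_s$ and let $w$ be a formal field of order at least $1$.
\begin{enumerate}
\item If $w\in\cA_s$, then $H(x+w)$ and $\dd H\cdot w$ belong to $\cA_s$.
\item If $w\prec\und H(x+\und w)$, then $w\in\cA_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{shrink}, $\|H\|_{s,2\rho}\le\frac12$ for small $\rho$. If $\|v\|_{s,\rho}\le1$, then $x+\und v$ maps $B_\rho(\tg_s)$ into $B_{2\rho}(\tg_s)$, so $\|\und H(x+\und v)\|_{s,\rho}\le1$. With \eqref{shrink} and \eqref{maj} this gives (1).

For (2), let $w_n$ be the part of $w$ of degree at most $n$. Then $w_0=0$ and $w_{n+1}\prec\und H(x+\und{w_n})$. By induction $\|w_n\|_{s,\rho}\le1$ for all $n$, and $\|w\|_{s,\rho}\le1$ by monotone convergence.
\end{proof}

\subsection{Resonant monomials}

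Fix $\lambda\in\C^I$. The \emph{divisor} of $m=x^q\partial_k$ is $\omega(m)=\lambda\cdot q-\lambda_k$, and $m$ is \emph{resonant} if $\omega(m)=0$. Like degree and weight, the divisor is additive. The Lie derivative along $\tD(\lambda)$ acts on formal fields by
\[
L_\lambda u:=\dd u\cdot\tD(\lambda)x-\tD(\lambda)u=\sum_m\omega(m)\,u_m\,m .
\]
We set
\begin{align*}
\cM_\lambda&=\{Q\in\N^I_\fin:\ \lambda\cdot Q=0,\ \fm\cdot Q=0\},\\
\Delta_\lambda&=\{q-e_k:\ x^q\partial_k\text{ is a resonant monomial}\}.
\end{align*}
A field is \emph{diagonal resonant} if all its monomials have the form $x^Qx_k\partial_k$ with $Q\in\cM_\lambda$.

\subsection{Hypotheses on the frequencies}

We work under the hypotheses of \cite{MPS}. The first says that the resonances have generators of bounded size.

\begin{ass}\label{a1}
There are integers $\tM,\tM_1\ge1$ with the following properties. Every element of $\cM_\lambda$ is a sum of elements $Q\in\cM_\lambda$ with $|Q|\le\tM$. Every resonant monomial has the form $x^{Q+b}\partial_k$ with $Q\in\cM_\lambda$, $b\in\N^I_\fin$ and $|b|\le\tM_1$.
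\end{ass}

\begin{ass}\label{a2}
There are $\alpha>1$, $c_0>0$ and real numbers $\varphi_k$ such that
\[
\big|\lambda_k-\jap k^\alpha e^{\mathrm i\varphi_k}\big|\le\tfrac12\qquad\text{for all }k\in I,
\]
and $|e^{\mathrm i\varphi_{(j,\sigma)}}-e^{\mathrm i\varphi_{(-j,-\sigma)}}|\ge c_0$ whenever $\lambda_{(j,\sigma)}\ne\lambda_{(-j,-\sigma)}$.
\end{ass}

\begin{defn}
Given $\gamma,\tau>0$, the vector $\lambda$ is \emph{$(\gamma,\tau)$-Diophantine modulo $\Delta_\lambda$} if
\begin{equation}\label{dioph}
|\lambda\cdot p|\ge\gamma\prod_{i\in I}\big(1+p_i^2\jap i^2\big)^{-\tau}
\end{equation}
for every $p=q-e_k$ such that $x^q\partial_k$ is a nonresonant monomial.
\end{defn}

\subsection{Vector fields vanishing on $\Sigma$}

Let $\cJ$ be the ideal of power series whose terms are each divisible by some $x^Q$ with $Q\in\cM_\lambda\setminus\{0\}$. Let $\cJ^2$ be defined in the same way with products of two such factors. Let $\Sigma$ be the common zero set of these $x^Q$. We say that a field lies in $\cJ$, or in $\cJ^2$, if all its components do. The analytic fields in $\cJ^2$ form the space called $\cI^{(2)}$ in \cite{MPS}.

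\begin{lemma}\label{mstar}
There is an integer $\tM_*\ge1$ such that every resonant monomial of degree at least $\tM_*$ lies in $\cJ^2$.
\end{lemma}

\begin{proof}
Write the monomial as in Assumption \ref{a1}. If its degree is at least $\tM+\tM_1$, then $|Q|>\tM$. So $Q$ is a sum of two nonzero elements of $\cM_\lambda$.
\end{proof}

From now on $\tM_*$ is \emph{any} integer with this property. Assumption \ref{a1} will not be used again.

\section{Main result and an example}

\begin{Thm}[{\cite[Theorem 1]{MPS}}]\label{main}
Let $\lambda$ satisfy Assumptions \ref{a1} and \ref{a2} and be $(\gamma,\tau)$-Diophantine modulo $\Delta_\lambda$. Let $s\ge0$, $R>0$ and
\[
W=\tD(\lambda)+Z+X,\qquad X\in\cV^{\ge\tM_*}_{s,R},\qquad Z\in\cV^{\ge1}_{s,R}\ \text{diagonal resonant}.
\]
For every $s'>s$ there are $0<r'<R/2$ and a holomorphic change of variables $\phi=\id+\psi:B_{r'}(\tg_{s'})\to B_{2r'}(\tg_{s'})$, tangent and isotopic to the identity, such that
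\begin{equation}\label{conj}
\phi_*W=\tD(\lambda)+Z+Y,\qquad Y\in\cI^{(2)}\cap\cV^{\ge\tM_*}_{s',2r'} .
\end{equation}
The inverse $\Phi=\id+u$ of $\phi$ also maps $B_{r'}(\tg_{s'})$ into $B_{2r'}(\tg_{s'})$ and is isotopic to the identity.
\end{Thm}

The statement in \cite{MPS} is the case $\tau=1$, with $Z$ of degree less than $\tM_*$. Both $Z$ and $Y$ vanish on $\Sigma$. Thus $\phi_*W$ is tangent to $\Sigma$ and coincides there with $\tD(\lambda)$.

\begin{remark}
Identity \eqref{conj} means $W\circ\Phi=\dd\Phi\cdot(\tD(\lambda)+Z+Y)$, that is,
\begin{equation}\label{conj2}
L_\lambda u=(Z+X)(x+u)-(\id+\dd u)\cdot(Z+Y).
\end{equation}
The unbounded operator $\tD(\lambda)$ enters only through $L_\lambda u$. Both sides of \eqref{conj2} will belong to $\cA_{s'}$.
\end{remark}

\begin{exam}
The following frequencies occur in the Schr\"odinger system of \cite[Example 2]{MPS}. Let $\lambda_{(j,\sigma)}=\mathrm i\sigma\nu_j$, where $|\nu_j-\jap j^2|\le\frac12$ and
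\[
|\nu\cdot\ell|\ge\gamma\prod_{j\in\Z}(1+\ell_j^2\jap j^2)^{-\tau}
\]
for all finitely supported $\ell\in\Z^\Z\setminus\{0\}$. Assumption \ref{a2} holds with $\alpha=c_0=2$. A vector $p=q-e_k$ has at most one negative entry. It follows that $\lambda$ is $(2^{-\tau}\gamma,\tau)$-Diophantine modulo $\Delta_\lambda$, and that $\Delta_\lambda=\cM_\lambda$ is generated by the vectors $e_{(j,+)}+e_{(j,-)}$. We may take $\tM_*=4$. So for each $X\in\cV^{\ge4}_{s,R}$, the field $\tD(\lambda)+X$ is linearized on the set where all the products $x_{(j,+)}x_{(j,-)}$ vanish.
\end{exam}

\section{Proof of the main result}

Throughout this section $\lambda$ is as in Theorem \ref{main}. We call a monomial \emph{removable} if it has degree at least $1$, is nonresonant, and does not lie in $\cJ^2$.

\subsection{A convergence criterion}

The theorem will follow from this statement.

\begin{prop}[Convergence]\label{crit}
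Let $H\in\cA_s$, and let $u$ be a formal field made of removable monomials such that
\[
L_\lambda u\prec\und H(x+\und u).
\]
Then $u\in\cA_{s+\delta}$ for every $\delta>0$.
\end{prop}

Assumption \ref{a2} and the Diophantine condition enter only through the following bound, proved in Appendix \ref{appdiv}.

\begin{lemma}[Single divisors]\label{divisor}
There is $C_0>0$ such that every nonresonant monomial $m$ of degree at least $1$ satisfies
\[
|\omega(m)|\ge\exp\big(-C_0\,\mu(m)^{3/4}\big).
\]
\end{lemma}

To control products of divisors we use trees. A \emph{tree} is a finite rooted tree whose vertices are labelled by removable monomials, in such a way that the children of each vertex fit in that vertex. We use the same letter for a vertex and its label. Induction on the height gives two facts:
\begin{itemize}
\item[(a)] a tree with root $m$ has at most $\deg m$ vertices;
\item[(b)] any set of proper descendants of $v$, none of which descends from another, fits in $v$.
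\end{itemize}
For a removable $m$ define
\[
\Theta(m)=\sup\ \prod_v\frac1{|\omega(v)|},
\]
where the supremum is over the trees with root $m$ and the product is over all vertices.

\begin{lemma}[Products of divisors]\label{count}
For every $\delta>0$ there is $K\ge1$ such that $\Theta(m)\le K^{\deg m}e^{\delta\mu(m)}$ for all removable $m$.
\end{lemma}

\begin{proof}
Fix a tree with root $m$. Given $0<\eps<\frac12$, call a vertex $v$ \emph{small} if $|\omega(v)|\le\eps$, and define $T>0$ by $C_0T^{3/4}=\log\frac1{2\eps}$. By Lemma \ref{divisor}, a nonresonant monomial of degree at least $1$ and with $|\omega|\le2\eps$ has weight at least $T$. Put $L=2\tM_*$.

\smallskip
\emph{Claim. If a tree with root $v_0$ has $N$ vertices, all of them small, then $N\le L\,(2\mu(v_0)/T-1)$.}
\smallskip

We use induction on $N$. Descend from $v_0$ for as long as the current vertex has exactly one child, but for at most $L$ steps. This gives a path $v_0,\dots,v_i$.

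Suppose that $i<L$, so that $v_i$ has $l\ne1$ children. If $l=0$, then $N\le L$ and $\mu(v_0)\ge T$, which gives the claim. If $l\ge2$, the weights of the children add up to at most $\mu(v_0)$, by (b) and \eqref{additive}. The induction hypothesis gives
\[
N\le L+L\,(2\mu(v_0)/T-l)\le L\,(2\mu(v_0)/T-1).
\]

Suppose now that $i=L$. Let $x^q\partial_k$, $x^{q'}\partial_{k'}$, $x^{q''}\partial_{k''}$ be the labels of $v_0$, $v_{\tM_*}$, $v_L$. The two quotients
\[
x^{q-q'}x_{k'}\,\partial_k,\qquad x^{q'-q''}x_{k''}\,\partial_{k'}
\]
have degree at least $\tM_*$ and satisfy $|\omega|\le2\eps$. If both were resonant, both would lie in $\cJ^2$ by Lemma \ref{mstar}. Deleting one variable spoils at most one of the two factors $x^Q$, so $x^{q-q'}$ and $x^{q'-q''}$ would lie in $\cJ$. Then $x^q\in\cJ^2$, which is false because $v_0$ is removable. So one of the quotients is nonresonant and has weight at least $T$. By \eqref{additive}, $\mu(v_L)\le\mu(v_0)-T$, and the induction hypothesis gives
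\[
N\le L+L\,(2\mu(v_L)/T-1)\le L\,(2\mu(v_0)/T-1).
\]
This proves the claim.

\smallskip
In the original tree, erase the vertices that are not small, and attach each small vertex to its nearest small ancestor, if it has one. By (b) and \eqref{additive} we obtain disjoint trees whose roots have total weight at most $\mu(m)$. By the claim, there are at most $2L\mu(m)/T$ small vertices.

List the numbers $|\omega(v)|$ as $\eps_1\le\dots\le\eps_n$. If $\eps_j<\frac12$, take $\eps=\eps_j$. Then $j\le2L\mu(m)/T$, that is,
\[
\log\frac1{2\eps_j}\le C_0\Big(\frac{2L\mu(m)}j\Big)^{3/4}.
\]
This also holds trivially if $\eps_j\ge\frac12$. Now sum over $j$, using $\sum_{j\le n}j^{-3/4}\le4n^{1/4}$. With $c=4C_0(2L)^{3/4}$, Young's inequality gives
\[
\sum_{j=1}^n\log\frac1{\eps_j}\le n\log2+c\,\mu(m)^{3/4}n^{1/4}\le\delta\mu(m)+n\,(\log2+c^4\delta^{-3}).
\]
Since $n\le\deg m$ by (a), the lemma follows.
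\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
Suppose that removable monomials $m_1,\dots,m_l$ fit in a removable $m$. Attaching trees with roots $m_i$ to a new root $m$ shows that
\[
|\omega(m)|^{-1}\,\Theta(m_1)\cdots\Theta(m_l)\le\Theta(m).
\]
Set $w_m=|u_m|/\Theta(m)$ for removable $m$, and $w_m=0$ otherwise. By the hypothesis and \eqref{subst}, for removable $m$,
\[
w_m\le\frac1{|\omega(m)|\,\Theta(m)}\sum c\,|H_{m_0}|\prod_{i=1}^l\Theta(m_i)\,w_{m_i}
\le\sum c\,|H_{m_0}|\prod_{i=1}^lw_{m_i},
\]
where only families of removable $m_i$ contribute. Thus $w\prec\und H(x+w)$, and $w\in\cA_s$ by Lemma \ref{majorants}(2). Lemma \ref{count} gives $|u_m|\le K^{\deg m}e^{\delta\mu(m)}w_m$, so $u\in\cA_{s+\delta}$ by Lemma \ref{scale}.
\end{proof}

\subsection{The conjugacy equation}

Let $\Pi_0$ and $\Pi$ be the projections that delete the monomials lying in $\cJ$ and in $\cJ^2$, respectively.

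\begin{proof}[Proof of Theorem \ref{main}]
Put $F=Z+X\in\cA_s$ and
\[
P(u)=F(x+u)-Z-\dd u\cdot Z .
\]
Then \eqref{conj2} reads
\begin{equation}\label{goal}
(\id+\dd u)\cdot Y=P(u)-L_\lambda u .
\end{equation}

\smallskip\noindent\textbf{Formal solution.}
If $u$ has order at least $\tM_*$, then so does $P(u)$. The part of $P(u)$ of degree $d$ involves $u$ only in degrees less than $d$. By Lemma \ref{mstar}, the monomials of degree at least $\tM_*$ outside $\cJ^2$ are removable. Hence the equation
\begin{equation}\label{formal}
L_\lambda u=\Pi P(u)
\end{equation}
can be solved degree by degree. Its solution $u$ has order at least $\tM_*$ and is made of removable monomials.

\smallskip\noindent\textbf{Convergence.}
Write $Z=\sum_kz_k(x)\,x_k\partial_k$ with $z_k\in\cJ$. The operator $x_k\partial_k$ multiplies each $x^q$ by a constant. Therefore, for every formal field $v$,
\begin{equation}\label{Zprop}
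\dd v\cdot Z\in\cJ,\qquad\text{and}\qquad \dd v\cdot Z\in\cJ^2\quad\text{if }v\in\cJ .
\end{equation}
Let $u_0=\Pi_0u$. Since $u-u_0\in\cJ$, we have $F(x+u)-F(x+u_0)\in\cJ$. Together with $Z\in\cJ$ and \eqref{Zprop}, equation \eqref{formal} now gives
\[
L_\lambda u_0=\Pi_0F(x+u_0),\qquad L_\lambda u=\Pi\big(F(x+u)-G\big),\qquad G:=Z+\dd u_0\cdot Z .
\]
Put $\delta=(s'-s)/2$. Proposition \ref{crit}, applied to the first equation with $H=F$, shows that $u_0\in\cA_{s+\delta}$. Then $G\in\cA_{s+\delta}$ by Lemma \ref{majorants}(1). The second equation gives $L_\lambda u\prec H(x+\und u)$ with $H=\und F+\und G\in\cA_{s+\delta}$. Applying Proposition \ref{crit} again, we get $u\in\cA_{s'}$.

\smallskip\noindent\textbf{The remainder.}
By Lemma \ref{majorants}(1), $P(u)\in\cA_{s'}$. Hence $L_\lambda u=\Pi P(u)$ and $E:=P(u)-\Pi P(u)$ belong to $\cA_{s'}$. The field $E$ lies in $\cJ^2$ and has order at least $\tM_*$. Equation \eqref{goal} becomes
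\[
Y=E-\dd u\cdot Y,
\]
which determines $Y$ degree by degree. By induction on the degree, $Y$ lies in $\cJ^2$ and has order at least $\tM_*$. By \eqref{maj}, $Y\prec(\und E+\und u)(x+\und Y)$. So $Y\in\cA_{s'}$ by Lemma \ref{majorants}(2).

\smallskip\noindent\textbf{The change of variables.}
In the same way, $\psi=-u(x+\psi)$ has a formal solution of order at least $1$, and $\psi\in\cA_{s'}$ by Lemma \ref{majorants}(2). The maps $\Phi=\id+u$ and $\phi=\id+\psi$ satisfy $\Phi\circ\phi=\id$. Choose $r'<R/3$ so small that $u,\psi,Y$ and the terms of \eqref{conj2} belong to $\cV^{\ge1}_{s',2r'}$, and that $\dd u$ and $\dd\psi$ have operator norm at most $\frac12$ on $B_{2r'}(\tg_{s'})$. For $0\le t\le1$, the maps $\id+tu$ and $\id+t\psi$ are then injective with invertible differential on this ball. They are therefore biholomorphic onto their images, and they send $B_{r'}(\tg_{s'})$ into $B_{2r'}(\tg_{s'})$. These are the required isotopies, and \eqref{goal} is \eqref{conj}.
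\end{proof}

\appendix
\section{The weight and the small divisors}

\subsection{Proofs of Lemmas \ref{weight} and \ref{scale}}\label{appweight}

Let $m=x^q\partial_k$ have degree at least $1$. Choose $h$ in the support of $q$ with $\jap h$ maximal, and write
\begin{equation}\label{S}
q=e_h+a,\qquad S=\sum_ia_i\sqrt{\jap i}\ \ge\ |a|=\deg m .
\end{equation}

\begin{proof}[Proof of Lemma \ref{weight}]
Since $\jap i=\max(|\fm_i|,1)$, conservation of momentum gives
\[
\jap k-\jap h\le|\fm_k-\fm_h|=|\fm\cdot a|\le\sum_ia_i\jap i\le S\sqrt{\jap h}.
\]
Hence $\sqrt{\jap k}\le\sqrt{\jap h}+S/2$, and
\begin{equation}\label{muS}
\mu(m)=S+\sqrt{\jap h}-\sqrt{\jap k}\ge S/2 .
\end{equation}
The lemma follows from \eqref{S}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{scale}]
For $x$ with nonnegative entries, set $y_i=Ke^{\delta\sqrt{\jap i}}x_i$, so that $|y|_s=K|x|_{s+\delta}$. For $m=x^q\partial_k$ we have
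\[
y^q=Ke^{\delta\sqrt{\jap k}}\cdot K^{\deg m}e^{\delta\mu(m)}x^q .
\]
Thus $K|\und V(x)|_{s+\delta}\le|\und H(y)|_s$, which is the stated bound. For the inclusion, take $V=H$ and $K=1$, and use $\mu>0$.
\end{proof}

\subsection{Proof of Lemma \ref{divisor}}\label{appdiv}

We keep the notation \eqref{S}, and we may assume that $|\omega(m)|\le1$. The letter $C$ denotes constants depending only on $\alpha,c_0,\gamma,\tau$. On the support of $a$ we have $\jap i\le S^2$. Since $|\lambda_i|\le2\jap i^\alpha$,
\begin{equation}\label{close}
|\fm_h-\fm_k|=|\fm\cdot a|\le S^2,\qquad |\lambda_h-\lambda_k|\le1+|\lambda\cdot a|\le3S^{2\alpha}.
\end{equation}

If $\lambda_h=\lambda_k$ and $\fm_h=\fm_k$, put $p=a$. Otherwise put $p=a+e_h-e_k$. In both cases $x^{p+e_k}\partial_k$ is a monomial and $\lambda\cdot p=\omega(m)\ne0$, so \eqref{dioph} applies to $p$. In the second case we bound $n=\max(\jap h,\jap k)$ as follows.
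\begin{itemize}
\item If $\jap h\ne\jap k$, then $n^{\alpha-1}\le n^\alpha-(n-1)^\alpha\le|\lambda_h-\lambda_k|+1$ by Assumption \ref{a2}.
\item If $\jap h=\jap k$ and $\fm_h\ne\fm_k$, then $n=1$ or $\fm_h=-\fm_k$. Either way $n\le|\fm_h-\fm_k|$.
\item If $\fm_h=\fm_k$ and $\lambda_h\ne\lambda_k$, then $k=(j,\sigma)$ and $h=(-j,-\sigma)$. Assumption \ref{a2} gives $c_0n^\alpha\le|\lambda_h-\lambda_k|+1$.
\end{itemize}
By \eqref{close}, we conclude that $\jap i\le(2S)^C$ on the support of $p$, in every case. Also $|p_i|\le S+1$. So each number $1+p_i^2\jap i^2$ is at most $(2S)^C$.

It remains to count the support of $p$. At most $6S^{2/3}$ indices $i\in I$ satisfy $\jap i\le S^{2/3}$. By the definition of $S$, at most $S^{2/3}$ indices in the support of $a$ satisfy $\jap i>S^{2/3}$. Including $h$ and $k$, the support of $p$ has at most $9S^{2/3}$ elements. Therefore \eqref{dioph} gives
\[
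\log\frac1{|\omega(m)|}\le\log\frac1\gamma+CS^{2/3}\log(2S)\le CS^{3/4},
\]
and $S\le2\mu(m)$ by \eqref{muS}. \qed

\end{document}
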